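\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathrm P}
\newcommand{\X}{\mathcal X}
\newcommand{\GN}{\mathcal N}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Thresholds and Exact Recovery for\\ Subspace Clustering via Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the thresholding-based subspace clustering (TSC) algorithm of Heckel and B\"olcskei on $N$ noisy points drawn from a union of subspaces. We weaken their condition for the subspace detection property and find the threshold for this property, with its exact constant. We then show that TSC clusters every point correctly far beyond this threshold. For two equally sampled $d$-dimensional subspaces of $\R^m$ and noise energy $\sigma^2$, it suffices that
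\[
\frac{1-\aff^2}{1+\sigma^2(2+\sigma^2)d/m}\ \ge\ C\left(\frac{\log N}{d}+\sqrt{\frac{\log N}{N}}\right).
\]
No algorithm can improve on this condition by more than a constant factor when $d$ is large, at any noise level, or when $\sigma$ and $m/d\ge3$ are of constant order. At any fixed affinity below one, TSC also finds the number of subspaces.
\end{abstract}

\section{Introduction}

In subspace clustering one observes $N$ points in $\R^m$, each close to one of $L$ unknown linear subspaces, and has to group the points by subspace. Most algorithms with guarantees build a graph on the points and apply spectral clustering \cite{vL} to it. Sparse subspace clustering obtains the graph from one convex program per point \cite{SC,SEC,WX}. The TSC algorithm \cite{HB13,HB15} joins each point to the $q$ points most correlated with it.

The main result of Heckel and B\"olcskei \cite[Thm.~1]{HB13} concerns subspaces $S_l$ of dimension at most $d_{\max}$, each carrying at least $6q$ points, with Gaussian noise of energy $\sigma^2$. It says that, with high probability, no edge of the TSC graph joins different subspaces, provided that $m\ge6\log N$ and
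\begin{equation}\label{eq:HB}
\max_{k\ne l}\aff(S_k,S_l)+\frac{\sigma(1+\sigma)}{\sqrt{\log N}}\sqrt{\frac{d_{\max}}m}\le\frac1{12\log N}.
\end{equation}
Thus the affinity must tend to zero as $N$ grows, and the conclusion does not say that the output is correct. The journal version \cite{HB15} proves correctness of the output only without noise, and for $q$ exponentially large in $d_{\max}$.

Later work allows larger affinities. For two $d$-dimensional subspaces and bounded $\sigma$, Li and Gu \cite{LG} bound the fraction of errors made by a fixed-threshold variant of TSC when $1-\aff^2\ge C(\log N/d)^{1/4}$. Wang, Liu, So, and Balzano \cite{WLSB} obtain exact clustering of noiseless data at constant affinity, at most $1/2$, by following a thresholding step with $K$-subspaces iterations. Liu, Wang, and Balzano \cite{LWB} bound the error rate of global minimizers of the $K$-subspaces objective under noise. That kernel methods can separate high-dimensional distributions by their covariances is known from \cite{CB,CdV}.

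\paragraph*{Contributions:}
Theorem~\ref{thm:sdp} contains \cite[Thm.~1]{HB13} up to constants and allows constant affinity when $q$ is small. Theorem~\ref{thm:sharp} gives the exact threshold for the absence of false edges. Our main result, Theorem~\ref{thm:exact}, shows that TSC, with no refinement step, clusters noisy data exactly even when the affinity tends to one and almost half of the edges are false. Theorem~\ref{thm:conv} gives matching lower bounds for all algorithms. The proof of Theorem~\ref{thm:exact} adapts the leave-one-out method \cite{AFWZ} and the decoupling approach to kernel matrices \cite{KRM} to a nearest-neighbor graph. Its central estimate, Lemma~\ref{lem:key}, is similar in spirit to the sampling theorem of Klartag and Regev \cite{KR}.

\paragraph*{Notation:}
$C$ and $c$ are positive absolute constants that may change between occurrences. We write $|x|$ for the Euclidean norm, $\|M\|$ and $\|M\|_F$ for the spectral and Frobenius norms, and $\|Y\|_r=(\E|Y|^r)^{1/r}$. The symbols $\land,\lor$ denote minimum and maximum. For a standard normal $g$ we set
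\[
Q(w,t)=\PP[\sqrt w|g|\ge t],\qquad F(u,t)=|u|1_{\{|u|\ge t\}},\qquad \psi(w,t)=\E F(\sqrt wg,t)=\sqrt{2w/\pi}\,e^{-t^2/2w},
\]
with $Q=\psi=0$ for $w\le0$. The quantile $z_\alpha$ is defined by $Q(1,z_\alpha)=\alpha$.

\section{Problem statement and the TSC algorithm}

We use the model of \cite[Thm.~1]{HB13}. The subspaces $S_1,\dots,S_L$, $L\ge2$, are deterministic, with orthonormal bases $U_l\in\R^{m\times d_l}$. The cluster $\X_l$ consists of $n_l$ points $x=U_la+e$, where $a$ is uniform on the unit sphere of $\R^{d_l}$ and $e\sim\GN(0,(\sigma^2/m)I)$, all independently. We observe the $N=\sum_ln_l$ points $x_1,\dots,x_N$ without labels.

\medskip\noindent{\bf The TSC algorithm.}

{\bf Step 1:} Let $\mathcal T_i$ index the $q$ largest values of $|\ip{x_i}{x_j}|$, $j\ne i$. Set $A_{ij}=|\ip{x_i}{x_j}|(1_{\{j\in\mathcal T_i\}}+1_{\{i\in\mathcal T_j\}})$.

{\bf Step 2:} Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of the normalized Laplacian of $A$, and set $\hat L=\arg\max_i(\lambda_{i+1}-\lambda_i)$.

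{\bf Step 3:} Run normalized spectral clustering on $(A,\hat L)$.

\medskip
Either normalized version in \cite{vL} may be used in Step 3. We assume that its $k$-means problem is solved to within a factor $10$, say, and that each point goes to its nearest center. By \emph{TSC with known $L$} we mean that Step 2 is replaced by $\hat L=L$; the algorithm is stated in \cite{HB15} with $\hat L$ as an input.

\begin{definition}[\cite{HB13}]
The subspace detection property holds if every nonzero entry of $A$ joins two points of the same cluster and every row of $A$ has at least $q$ nonzero entries.
\end{definition}

\section{Performance guarantees}

Let $\aff(S_k,S_l)=\|U_k^TU_l\|_F/\sqrt{d_k\land d_l}$ and $\aff_\infty(S_k,S_l)=\|U_k^TU_l\|$.

\begin{theorem}\label{thm:sdp}
Let $\rho_l=n_l/(q\lor C\log N)\ge6$ for all $l$, and let $m\ge\log N$. Suppose that for all $k\ne l$,
\begin{equation}\label{eq:sdp}
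\Big(\aff(S_k,S_l)+\sigma(1+\sigma)\sqrt{\frac{d_l}m}\Big)\sqrt{\log N}+\aff_\infty(S_k,S_l)\frac{\log N}{\sqrt{d_k}}\le c\sqrt{d_l\land\log\rho_l}.
\end{equation}
Then the subspace detection property holds with probability at least $1-1/N$.
\end{theorem}

Since $\aff_\infty\le\sqrt{d_k}\,\aff$, Cond.~\eqref{eq:HB} implies Cond.~\eqref{eq:sdp} up to constants. If $\rho_l\ge N^c$ and $d_l\ge C\log N$, then \eqref{eq:sdp} allows both $\aff$ and $\sigma(1+\sigma)\sqrt{d_l/m}$ to be of constant order.

The remaining results combine affinity and noise in one number. Points of $\X_l$ have covariance $\Sigma_l=U_lU_l^T/d_l+(\sigma^2/m)I$, and
\[
G_{kl}:=\tr(\Sigma_k\Sigma_l)=\frac{\aff^2(S_k,S_l)}{d_k\lor d_l}+\frac{\sigma^2(2+\sigma^2)}m .
\]
Note that $G_{kl}\le G_{kk}\land G_{ll}$. We define the \emph{effective affinity} $\kappa$ by
\[
\kappa^2=\max_{k\ne l}\frac{G_{kl}}{G_{kk}\land G_{ll}}=\max_{k\ne l}\frac{\aff^2(S_k,S_l)+\eta_{kl}}{1+\eta_{kl}},\qquad \eta_{kl}=\sigma^2(2+\sigma^2)\frac{d_k\lor d_l}m .
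\]

\begin{theorem}\label{thm:sharp}
Let $d_l=d$ and $n_l=n\ge2q$ for all $l$, and put $z=z_{q/n}$. Let $n\to\infty$ with $\log L=o(\log n)$ and $dz^2/\log^2N\to\infty$. For fixed $\epsilon\in(0,1)$, the probability of the subspace detection property tends to
\[
1\quad\text{if }\ \kappa\le(1-\epsilon)\frac z{2\sqrt{\log N}},\qquad\qquad 0\quad\text{if }\ \kappa\ge(1+\epsilon)\frac z{2\sqrt{\log N}} .
\]
\end{theorem}

For $q=n^\beta$ with $0\le\beta<1$ and $d/\log N\to\infty$, the threshold is $\kappa^2=(1-\beta)/2$. So in this setting no choice of $q$ avoids false edges once $\kappa$ is a constant above $1/\sqrt2$. Exact clustering does not stop there. To state this, put $\pi_l=n_l/N$ and define $t_l>0$ and the $L\times L$ matrices $B$ and $W$ by
\begin{equation}\label{eq:B}
\sum_k\pi_kQ(G_{lk},t_l)=\frac qN,\qquad B_{lk}=\psi(G_{lk},t_l)+\psi(G_{lk},t_k),\qquad W_{lk}=\frac{\pi_kB_{lk}}{b_l},
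\end{equation}
where $b_l=\sum_k\pi_kB_{lk}$. Let $1=\mu_1\ge\dots\ge\mu_L$ be the eigenvalues of $W$, and set
\[
K=\frac Nq\lor\frac{d_{\max}}{d_{\min}},\qquad \Delta=\frac{\max_{k,l}\|\Sigma_k-\Sigma_l\|_F^2}{\max_lG_{ll}},\qquad
\tau=\sqrt{\frac{\log N}N}+\frac{\log N}{d_{\min}}+\sqrt{\frac{\Delta\log N}{d_{\min}}} .
\]

\begin{theorem}\label{thm:exact}
Suppose that $n_l\ge2q$ for all $l$ and that $\mu_L\ge K^C\tau$. Then, with probability at least $1-1/N$, TSC with known $L$ returns exactly $\X_1,\dots,\X_L$. If moreover $\mu_L\ge2/3$, then on the same event Step 2 returns $\hat L=L$.
\end{theorem}

\begin{corollary}\label{cor:two}
Suppose that $L=2$, or that all cluster sizes, all dimensions, and all pairwise affinities are equal. If $n_l\ge2q$ for all $l$ and
\begin{equation}\label{eq:two}
1-\kappa^2\ge K^C\left(\frac{\log N}{d_{\min}}+\sqrt{\frac{\log N}N}\right),
\end{equation}
then TSC with known $L$ clusters exactly with probability at least $1-1/N$.
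\end{corollary}

\begin{corollary}\label{cor:gap}
For any $L$ and any arrangement of the subspaces, suppose that $n_{\min}\ge2q$, that $N\land d_{\min}\ge K^C\log N$, and that
\begin{equation}\label{eq:gap}
(\kappa^{-2}-1)\,z_{q/n_{\min}}^2\ge2\log(5N^2/n_{\min}^2).
\end{equation}
Then TSC finds $L$ and clusters exactly with probability at least $1-1/N$.
\end{corollary}

All proofs are in the appendices. In the following discussion the sizes $n_l=n$ and dimensions $d_l=d$ are equal, and in \eqref{eq:two} we take $L$ and $n/q$ bounded, so that $K$ is a constant.

\paragraph*{The noiseless case:}
Here $\kappa$ is the largest affinity. Cond.~\eqref{eq:two} lets it tend to one, and does not require $n\ge d$. For fixed $L$ and any fixed affinity below one, \eqref{eq:gap} holds as soon as $n/q$ exceeds a constant.

For false edges, on the other hand, the order $1/\log N$ in \eqref{eq:HB} cannot be improved in terms of $\aff$ alone. Take $q=n/6$, $d=\lceil\log^2N\rceil$, and two subspaces that share a line and are otherwise orthogonal, so that $\aff\sim1/\log N$. The largest correlation between the clusters is a product of two maxima and equals $(2+o(1))\log N/d\sim2/\sqrt d$. The $q$th largest correlation of each point within its cluster is $(z_{1/6}+o(1))/\sqrt d$, and $z_{1/6}<2$. Hence false edges occur. This also shows that the hypothesis on $d$ in Theorem~\ref{thm:sharp} cannot be dropped.

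\paragraph*{The noisy case:}
Noise divides the gap $1-\aff^2$ by $1+\sigma^2(2+\sigma^2)d/m$. At a fixed affinity below one, \eqref{eq:two} allows $\sigma(1+\sigma)\sqrt{d/m}$ to be of order
\[
\sqrt{d/\log N}\ \land\ (N/\log N)^{1/4},
\]
whereas \eqref{eq:HB} requires order $1/\sqrt{\log N}$. For unknown $L$, let $D_0=(N\land d)/\log N$ be large. Taking $n/q$ to be a small power of $D_0$ in Corollary~\ref{cor:gap} shows that $1-\kappa^2\ge C\log L/\log D_0$ suffices. In particular, $L$ may grow.

\paragraph*{Comparison with earlier guarantees:}
Compared with \cite{LG}, the term $(\log N/d)^{1/4}$ becomes $\log N/d$, the noise may be unbounded, and there are no errors at all. The price is the term $\sqrt{\log N/N}$, which Theorem~\ref{thm:conv} shows to be necessary. Compared with \cite{WLSB}, we allow noise and affinities close to one, and we need neither $n\ge d$ nor a second stage.

\section{Limits for arbitrary algorithms}

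\begin{theorem}\label{thm:conv}
Let $L=2$, $n_1=n_2=N/2\ge C$, $d_1=d_2=d$, and $a_0\in[0,1)$. Suppose that one of the following holds:
\begin{itemize}
\item[i.] $m\ge3d$ and $\displaystyle 1-a_0^2\le c\,\sigma^2\Big(\frac{\log N}m+\sqrt{\frac{d\log N}{mN}}\Big)$;
\item[ii.] $m\ge2d$, $d\ge CN^2$, and $\displaystyle\frac{1-a_0^2}{1+\sigma^2(2+\sigma^2)d/m}\le c\sqrt{\frac{\log N}N}$.
\end{itemize}
Then for every algorithm there are two subspaces of affinity $a_0$ and an ordering of the points for which the output is wrong with probability at least $1/2$.
\end{theorem}

Thus TSC with known $L$ and $q=\lfloor N/4\rfloor$ is minimax optimal up to constants in two regimes. One is that of arbitrary $N$ and $d$, with $\sigma$ and $m/d\ge3$ of constant order. The other is that of arbitrary $\sigma\ge0$ and $m\ge2d$, with $d\ge CN^2$. Optimality cannot hold everywhere: if $\sigma=0$ and $N/2>d$, an exhaustive search for $d+1$ linearly dependent points separates any two distinct subspaces. We do not determine the minimax condition in the remaining regimes or the best constant in \eqref{eq:two}. Also, Theorem~\ref{thm:exact} says nothing about graphs so sparse that $N/q$ exceeds a small power of $(N\land d_{\min})/\log N$.

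\appendix
\section{Tools}

Let $p=2\lceil15\log N\rceil$. ``With high probability'' (w.h.p.) means with probability at least $1-CN^{-20}$, and we take unions of at most $N^5$ such events. By Markov's inequality, $|Y|\le e\|Y\|_p$ w.h.p. Put $w_k(x)=x^T\Sigma_kx$. For fixed $x$ and a random point $y$ of $\X_k$,
\begin{equation}\label{eq:rep}
\ip xy\overset{d}{=}\alpha\xi+\beta g,\qquad\alpha^2+\beta^2=w_k(x),
\end{equation}
where $\xi$ is a coordinate of $\sqrt{d_k}\,a$ and $g$ is an independent standard normal.

\begin{itemize}
\item[(T1)] A point $x$ of $\X_l$ satisfies $\E e^{\ip vx}\le e^{v^T\Sigma_lv/2}$. If $x,y$ are independent and satisfy such bounds with $\Sigma,\Sigma'$, then the moment generating function of $x^TMy$ is at most its Gaussian counterpart. Hence $\|x^TMy\|_r\le C(\sqrt r\|\tilde M\|_F+r\|\tilde M\|)$ for $r\ge1$, where $\tilde M=\Sigma^{1/2}M\Sigma'^{1/2}$.
\item[(T2)] For symmetric $M$, and $x$ from $\X_l$ or from $\GN(0,\Sigma_l)$, the same bound holds for $\|x^TMx-\tr(M\Sigma_l)\|_r$ with $\Sigma=\Sigma'=\Sigma_l$. This is the Hanson--Wright inequality for isotropic vectors with the concentration property \cite{Ad}, applied to $\sqrt{d_l}\,a$ and the standardized noise jointly.
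\item[(T3)] Let $a$ be uniform on the unit sphere of $\R^d$, $d\ge16$, and $r\le d/2$. Any $r$ coordinates of $\sqrt d\,a$ are within total variation $Cr/d$ of $\GN(0,I_r)$ \cite{DF}. Their density is proportional to $(1-|u|^2/d)_+^{(d-r-2)/2}$. It is therefore at most $e^{r/2+1}$ times the Gaussian density, and for $r=1$ at least $c$ times the Gaussian density on $|u|\le d^{1/4}$.
\item[(T4)] Let $Y_1,\dots,Y_n$, $n\le N$, be i.i.d.\ in a separable Hilbert space, with $|Y_1|\le M$ and $\|\E Y_1\otimes Y_1\|\le v$. Then $\|\sum_jY_j\otimes Y_j\|\le C(nv+M^2p)$ w.h.p. This is a rescaling of \cite[Lemma~1]{Ol}.
\item[(T5)] If $M$ has zero diagonal, then $M=4\E_SM_S$. Here $S$ is a uniformly random index set, and $M_S$ keeps only the entries in $S\times S^c$.
\end{itemize}

\section{Proofs of Theorems~\ref{thm:sdp} and \ref{thm:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:sdp}]
For $x\in\X_l$ and $y\in\X_k$, $k\ne l$, split $\ip xy$ into its four signal and noise terms. By (T1), w.h.p.\ they are at most $C$ times
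\[
\frac{\sqrt p\|U_k^TU_l\|_F+p\|U_k^TU_l\|}{\sqrt{d_kd_l}},\qquad\sigma\sqrt{\frac pm},\qquad\sigma\sqrt{\frac pm},\qquad\frac{\sigma^2}m(\sqrt{mp}+p).
\]
So $\sqrt{d_l}\,|\ip xy|$ is at most $C$ times the left side of \eqref{eq:sdp}.

Cond.~\eqref{eq:sdp} gives $\sigma^2\log N/m\le c^2$, so w.h.p.\ $|U_l^Tx|\ge1-|\ip{U_la}e|\ge1/2$. Fix such an $x$, and let $y$ be another point of $\X_l$. Write $\xi^2=g_1^2d_l/(g_1^2+\chi^2_{d_l-1})$ and use $\PP[\chi^2_{d_l-1}\le100d_l]\ge0.99$. Since the second term in \eqref{eq:rep} is symmetric, for $t^2\le d_l/2$ we get
\[
\PP\big[|\ip xy|\ge t/(2\sqrt{d_l})\big]\ge\tfrac12\PP[|\xi|\ge t]\ge0.49\,Q(1,15t).
\]
For $t=c_1\sqrt{d_l\land\log\rho_l}$ and a small absolute constant $c_1$, this is at least $2/\rho_l$. By Chernoff's bound, w.h.p.\ at least $q$ points of $\X_l$ reach the level $t/(2\sqrt{d_l})$. If $c$ in \eqref{eq:sdp} is small enough, no point of another cluster does.
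\end{proof}

From now on we scale the data, and the $\Sigma_l$ with them, so that $\max_lG_{ll}=1$. This does not affect TSC. We write $d=d_{\min}$. The top eigenvalue of $\Sigma_l$ has multiplicity $d_l$, so
\begin{equation}\label{eq:norms}
\|\Sigma_l\|_F\le1,\qquad\|\Sigma_l\|\le d_l^{-1/2}\le d^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $x\in\X_l$, (T2) and \eqref{eq:norms} give $|w_k(x)-G_{kl}|\le C(\sqrt{G_{kl}p/d}+p/d)$ w.h.p., and hence $|\sqrt{w_k(x)}-\sqrt{G_{kl}}|\le C\sqrt{p/d}$. Condition every point on these bounds. In \eqref{eq:rep} we have $\xi=g_1/\sqrt{\chi_d^2/d}$, so $|\xi-g_1|\le Cp/\sqrt d=o(z)$ w.h.p. Thus, given $x$, we can couple $y\in\X_k$ with a standard normal $g$ so that
\begin{equation}\label{eq:couple}
\ip xy=\sqrt{G_{kl}}\,g+o(z)\quad\text{w.h.p.}
\end{equation}
Since $Q(1,\cdot)$ is log-concave and $Q(1,0)=1$, we have $Q(1,\gamma z)\ge(q/n)^\gamma$ for $\gamma<1$, and the reverse inequality for $\gamma>1$. Below, $c'>0$ depends on $\epsilon$.

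\emph{Sufficiency.} By \eqref{eq:couple} and a union bound, with probability $1-o(1)$ all correlations between clusters are at most $\kappa\sqrt{(4+2\epsilon)\log N}+o(z)<(1-\epsilon/2)z$. Given $x$, the number of points of its cluster with correlation at least $(1-\epsilon/2)z$ is binomial, with mean at least $(1-o(1))q(n/q)^{\epsilon/3}\ge(1+c')q\lor n^{c'}$. So it is at least $q$ w.h.p.

\emph{Necessity.} Choose $k\ne l$ with $G_{kl}=\kappa^2$, and put $t=(1+\epsilon/2)z$. Let $Y$ count the pairs in $\X_l\times\X_k$ with correlation at least $t$. We have $t/\kappa\le(2-c')\sqrt{\log n}$, so $p_0:=Q(1,t/\kappa)\ge n^{-2+c'}$. By \eqref{eq:couple}, a pair is counted with probability $p_0n^{o(1)}$, uniformly given either of its points. Hence $\E Y=n^{2+o(1)}p_0\to\infty$ and $\mathrm{Var}\,Y\le\E Y+n^{3+o(1)}p_0^2=o((\E Y)^2)$.

Given $x\in\X_l$, the number of other points of $\X_l$ with correlation at least $t$ is binomial, with mean at most $(1+o(1))q(q/n)^{\epsilon/3}$. It reaches $q$ with probability at most $n^{-c'}$, by Markov's inequality if $q\le\sqrt n$ and by Chernoff's bound otherwise. So the expected number of counted pairs $(x,y)$ for which this happens is $o(\E Y)$. With probability $1-o(1)$ some counted pair is not of this kind, and then $x$ has a neighbor outside $\X_l$.
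\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

In this appendix and the next, $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le K^CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. Note that $K\ge4$. Since $\mu_L\le1$, we may assume $\tau\le\tau/\mu_L\le K^{-C_0}$, with $C_0$ as large as needed. In particular $N\ge K^{2C_0}$. We have $L\le K$, $\pi_l\ge1/K$, $G_{ll}\ge1/K$, and $\Delta\le2$. The numbers $G_{ll}-G_{kl}$ and $G_{kk}-G_{kl}$ are nonnegative with sum at most $\Delta$, so $|G_{kl}-1|\le2\Delta$.

We show that $A$ is a degree-corrected block matrix plus a remainder, and that the remainder moves no entry of the leading eigenvectors by much.

\paragraph*{Step 1: Population quantities.}
For $x\in\X_l$ put $\zeta(x)=w_l(x)-G_{ll}$. Apply (T2) to $\Sigma_k$ and to $\Sigma_k-\Sigma_l$. Except with probability $N^{-28}$, for all $k$,
\begin{equation}\label{eq:typ}
|w_k(x)-G_{kl}|\le C_1\sqrt{p/d},\qquad|w_k(x)-G_{kl}-\zeta(x)|\le C_1\tau .
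\end{equation}
Let $P_l$ be the law of $x$ conditioned on \eqref{eq:typ}. We may assume that the points are drawn independently from the $P_l$. The density of $P_l$ with respect to the original law is at most $1+2N^{-28}$, so the upper bounds in (T1)--(T3) persist up to constants.

For $w\in[-1,2]^L$ with $w_*=\max_kw_k\ge1/(2K)$, let $T(w)$ be the solution $t$ of $\sum_k\pi_kQ(w_k,t)=q/N$. Since $\pi_k\ge2q/N$, we have $z_{1/2}\le T(w)/\sqrt{w_*}\le z_{1/K}$, so $T\asymp1$. For $t\asymp1$, the derivatives of $Q$ and $\psi$ of orders one to three are $O(1)$. Also $-\partial_tQ(w,t)\ge cQ(w,t)$ for $w\le2$, so
\begin{equation}\label{eq:slope}
-\partial_t\sum_k\pi_kQ(w_k,t)\ge\frac cK\quad\text{wherever}\quad\sum_k\pi_kQ(w_k,t)\ge\frac q{2N}.
\end{equation}
Hence the derivatives of $T$ of orders one to three are $O(1)$. Put $t(x)=T(w_1(x),\dots,w_L(x))$. With $G_l$ the $l$th row of $G$, we have $t_l=T(G_l)$. Moreover $Q(G_{ll},t_l)\ge q/N$, so $B_{ll}\asymp b_l\asymp1$.

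For $x\in\X_l$ and $y\in\X_k$ put $v(x,y)=w_l(y)+w_k(x)-G_{kl}$. We claim that there is a function $\theta=1+O(1)\cdot\zeta$, with a constant coefficient, such that
\begin{equation}\label{eq:theta}
\psi(v(x,y),t(x))+\psi(v(x,y),t(y))=\theta(x)\theta(y)B_{lk}+O(\tau).
\end{equation}
By \eqref{eq:typ}, the left side is $\Psi_{lk}(\zeta(x),\zeta(y))+O(\tau)$, where
\[
\Psi_{lk}(\zeta,\zeta')=\psi\big(G_{kl}+\zeta+\zeta',T(G_l+\zeta\mathbf 1)\big)+\psi\big(G_{kl}+\zeta+\zeta',T(G_k+\zeta'\mathbf 1)\big).
\]
By Taylor's formula this equals $B_{lk}+\beta_{lk}\zeta+\beta_{kl}\zeta'+O(p/d)$, with $\beta_{lk}=\partial_\zeta\Psi_{lk}(0,0)$. As functions of $G$, both $B_{lk}$ and $\beta_{lk}$ are $O(1)$-Lipschitz on the segment from $G$ to the all-ones matrix. At that matrix they take values $B_0\asymp1$ and $\beta_0$ that do not depend on $l,k$. Hence $\beta_{lk}=(\beta_0/B_0)B_{lk}+O(\Delta)$. Since $\Delta\sqrt{p/d}\lesssim\tau$, the choice $\theta=1+(\beta_0/B_0)\zeta$ gives \eqref{eq:theta}. Note that $\theta\in[1/2,2]$.

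\paragraph*{Step 2: The remainder kernel.}

\begin{lemma}\label{lem:key}
Let $y\sim P_k$, $\phi\in L^2(P_k)$, and let $\vartheta(y)\asymp1$ be any threshold function. Put
\[
r_\vartheta(x)=\E_y\,\phi(y)\big[F(\ip xy,\vartheta(y))-\psi(v(x,y),\vartheta(y))\big].
\]
Then $\|r_\vartheta(x)\|_p\lesssim\tau\|\phi\|_2$ for $x\sim P_l$.
\end{lemma}

\begin{proof}
We first prove the bound for $\tilde x\sim\GN(0,\Sigma_l)$ in place of $x$. Write $w=w_l(y)$, $\psi_y=\psi(w,\vartheta(y))$, $\psi'_y=\partial_w\psi(w,\vartheta(y))$, and
\[
H_y(u)=F(u,\vartheta(y))-\psi_y-\psi_y'(u^2-w).
\]
We have $\psi_y'=\E[F(\sqrt wg,\vartheta(y))(g^2-1)]/(2w)$, and $H_y$ is even. So under $\GN(0,w)$, the function $H_y$ is orthogonal to all polynomials of degree at most three. From $F(u,\vartheta)\lesssim u^4$ we get $\psi_y\lesssim w^2$, $\psi'_y\lesssim w$, and $|H_y(u)|\lesssim(w+u^2)^2$.

\emph{The part of degree at least four.} Fix $y_1,\dots,y_p$. Let $w_i=w_l(y_i)$ and $\bar w=\max_iw_i$. Let $\Omega$ be the off-diagonal part of $(y_i^T\Sigma_ly_j)$, and $\omega=\|\Omega\|$. The vector $Z=(\ip{\tilde x}{y_i})_i$ has law $\GN(0,\diag(w_i)+\Omega)$. We claim that
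\begin{equation}\label{eq:prod}
\Big|\E\prod_iH_{y_i}(Z_i)\Big|^{1/p}\lesssim\omega^2+p/d .
\end{equation}
Suppose first that $\bar w\le8\omega+4C_1\sqrt{p/d}$. By the arithmetic-geometric mean inequality and (T2), the left side is $\lesssim\|\bar w+|Z|^2/p\|_{2p}^2\lesssim(\bar w+\omega)^2$, which suffices.

Otherwise $\bar w>8\omega$, and $w_i\ge\bar w/2$ for all $i$ by \eqref{eq:typ}. For complex $\lambda$ with $|\lambda|\le\bar w/(8\omega)$, let $\Phi(\lambda)$ be the integral of $\prod_iH_{y_i}$ against the centered Gaussian density with covariance $\diag(w_i)+\lambda\Omega$, continued analytically in $\lambda$. The matrix $(\lambda\Omega_{ij}/\sqrt{w_iw_j})$ has norm at most $1/4$. So this density is bounded in modulus by $C^p$ times that of $\GN(0,\frac54\diag(w_i))$, and $|\Phi(\lambda)|^{1/p}\lesssim\bar w^2$. The coefficient of $\lambda^j$ in the density is the density at $\lambda=0$ times a polynomial of degree at most $2j$. Every monomial of degree below $4p$ has degree at most three in some variable. Hence $\Phi$ vanishes to order $2p$ at the origin. The Schwarz lemma gives $|\Phi(1)|^{1/p}\lesssim\bar w^2(8\omega/\bar w)^2$, which proves \eqref{eq:prod}.

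Now let the $y_i$ be i.i.d. By (T5) and two $1/4$-nets of size $9^p$, $\|\omega\|_{4p}$ is at most $C$ times the largest value of
\[
\Big\|\Big(\sum_{i\in S}\alpha_iy_i\Big)^T\Sigma_l\Big(\sum_{j\notin S}\beta_jy_j\Big)\Big\|_{4p}
\]
over sets $S$ and unit vectors $\alpha,\beta$. By (T1) and \eqref{eq:norms}, this is $O(\sqrt{p/d})$. Since $p$ is even, expanding the power and using \eqref{eq:prod} and Cauchy--Schwarz gives
\[
\big\|\E_y\phi(y)H_y(\ip{\tilde x}y)\big\|_p=\Big(\E\prod_i\phi(y_i)H_{y_i}(Z_i)\Big)^{1/p}\lesssim\|\phi\|_2\,\|\omega^2+p/d\|_{2p}\lesssim\frac pd\|\phi\|_2 .
\]

\emph{The quadratic part.} With $M=\E_y\phi(y)\psi_y'(yy^T-\Sigma_k)$,
\[
\E_y\phi(y)\psi_y'\big(\ip{\tilde x}y^2-w\big)=\tilde x^TM\tilde x-\tr(M\Sigma_l)+\E_y\phi(y)\psi_y'\big(w_k(\tilde x)-G_{kl}\big).
\]
For symmetric $V$ with $\|V\|_F=1$, (T2) gives
\[
\tr(VM)\lesssim\|\phi\|_2\|y^TVy-\tr(V\Sigma_k)\|_2\lesssim\|\phi\|_2/\sqrt d .
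\]
So $\|M\|_F\lesssim\|\phi\|_2/\sqrt d$, and (T2) gives $\|\tilde x^TM\tilde x-\tr(M\Sigma_l)\|_p\lesssim(p/d)\|\phi\|_2$. Finally, $\psi_y+\psi_y'(w_k(\tilde x)-G_{kl})$ differs from $\psi(v(\tilde x,y),\vartheta(y))$ by $O((w_k(\tilde x)-G_{kl})^2)$, which is $O(p/d)$ in $L^p$. Altogether $\|r_\vartheta(\tilde x)\|_p\lesssim(p/d)\|\phi\|_2$.

\emph{From the Gaussian to the sphere.} We may assume $\phi\ge0$. Obtain $\tilde x$ from an unconditioned point $x$ of $\X_l$ by multiplying its signal part by an independent factor $\varrho=\sqrt{\chi^2_{d_l}/d_l}$. The event that \eqref{eq:typ} holds and $|\varrho-1|\le1/N$ has probability at least $c/N$. Conditionally on it, $x\sim P_l$. By \eqref{eq:norms}, the signal part has squared norm at most $\sqrt{d_l}$, so on this event $w_k(\tilde x-x)\lesssim N^{-2}$. Hence $\|\ip{\tilde x-x}y\|_{L^2(P_k)}\lesssim1/N$ and $w_k(\tilde x)-w_k(x)=O(1/N)$. For $\gamma=N^{-1/2}\le\tau$ and $t\asymp1$,
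\[
F(u',t+\gamma)-O(|u-u'|/\gamma)\le F(u,t)\le F(u',t-\gamma)+O(|u-u'|/\gamma).
\]
So on the event, $|r_\vartheta(x)|\le|r_{\vartheta+\gamma}(\tilde x)|+|r_{\vartheta-\gamma}(\tilde x)|+O(\gamma)\|\phi\|_2$. Conditioning on the event multiplies $L^p$ norms by at most $(N/c)^{1/p}\le C$.
\end{proof}

For $|h|\lesssim\tau$, $x\in\X_l$, and $y\in\X_k$, define the symmetric kernel
\[
R_h(x,y)=F(\ip xy,t(x)+h)+F(\ip xy,t(y)+h)-\theta(x)\theta(y)B_{lk}.
\]
Lemma~\ref{lem:key} applies directly to the second term. For the first, apply it to the constant thresholds in a grid of mesh $1/N$. The maximum over the at most $N^2$ grid points costs a factor $N^{2/p}\le C$. For $\phi\ge0$, monotonicity of $F$ in $t$ extends the bound to all constant thresholds simultaneously, and in particular to $t(x)+h$. With \eqref{eq:theta} we obtain
\begin{equation}\label{eq:R}
\|\E_y\phi(y)R_h(x,y)\|_{L^p(P_l)}\lesssim\tau\|\phi\|_{L^2(P_k)} .
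\end{equation}
Also $|R_h(x,y)|\lesssim1+|\ip xy|$. So for each fixed $x$, $R_h(x,\cdot)$ is sub-Gaussian with parameter $O(1)$. By Bernstein's inequality, w.h.p.
\begin{equation}\label{eq:rows}
\sum_{j\ne i}\ip{x_i}{x_j}^2\lesssim N\quad\text{for all }i.
\end{equation}

\paragraph*{Step 3: The remainder on the sample.}

\begin{lemma}\label{lem:sample}
Let $\mathbf R_h$ be the matrix $(R_h(x_i,x_j))$ with its diagonal set to zero.

(a) If $u\in[-1,1]^N$ is a function of $(x_j)_{j\ne i}$ and of independent randomness, then $|(\mathbf R_hu)_i|\lesssim N\tau$ w.h.p.

(b) $\|\mathbf R_h\|\lesssim N\tau$ w.h.p.
\end{lemma}

\begin{proof}
(a) Let $x$ be an independent copy of $x_i$. For $f$ in the unit ball of the dual of $L^p$, put $f_j=\E_xf(x)R_h(x,x_j)$. By duality, the $L^p$ norm of $(\mathbf R_hu)_i$ over $x_i$ is at most $Y=\sup_f\sum_{j\ne i}|f_j|$. By \eqref{eq:R}, applied with $\phi$ the sign of $f_j$, we have $\E|f_j|\lesssim\tau$. Let $\epsilon_j$ be random signs. Symmetrization and the contraction principle \cite[Thm.~4.12]{LT} give
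\[
\|Y\|_p\le O(N\tau)+4\Big\|\sup_f\Big|\sum_{j\ne i}\epsilon_jf_j\Big|\Big\|_p=O(N\tau)+4\Big\|\sum_{j\ne i}\epsilon_jR_h(x,x_j)\Big\|_p .
\]
Given $x$, the last sum has independent centered sub-Gaussian terms. Its norm is thus $O(\sqrt{pN})=O(N\tau)$.

(b) Fix $S$, and consider the block with rows in $S\cap\X_l$ and columns in $S^c\cap\X_k$. The functions $Y_j=R_h(\cdot,x_j)\in L^2(P_l)$ have norm $O(1)$, and $\|\E Y_j\otimes Y_j\|\lesssim\tau^2$ by \eqref{eq:R}. By (T4), their Gram matrix has norm $O(N\tau^2+p)=O(N\tau^2)$ w.h.p. Given the columns, the rows of the block are i.i.d., and this Gram matrix is their second moment matrix. Replace by zero every row whose squared norm exceeds $O(N)$. By \eqref{eq:rows}, w.h.p.\ this changes nothing. A second use of (T4) bounds the squared norm of the block by $O(N^2\tau^2+Np)$.

So $\|(\mathbf R_h)_S\|\lesssim N\tau$ w.h.p.\ for each $S$. By Markov's inequality, w.h.p.\ this fails for at most a fraction $1/8$ of the sets $S$. For those we use $\|(\mathbf R_h)_S\|\le\|\mathbf R_h\|$. Then (T5) gives $\|\mathbf R_h\|\le O(N\tau)+\|\mathbf R_h\|/2$.
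\end{proof}

\paragraph*{Step 4: The nearest-neighbor graph.}
Given $x_i$, the fraction of points with $|\ip{x_i}{x_j}|\ge t$ is w.h.p.\ $\sum_k\pi_kQ(w_k(x_i),t)+O(\tau)$ for each fixed $t$. This follows from \eqref{eq:rep}, (T3), and Hoeffding's inequality. By \eqref{eq:slope}, we can therefore fix $h\asymp\tau$ such that w.h.p., for all $i$, the correlations of $x_i$ of ranks $q-1,\dots,q+2$ lie in the \emph{band} $[t(x_i)-h,t(x_i)+h)$. Ties at positive values have probability zero.

Let $A_*$ have entries $\theta(x_i)\theta(x_j)B_{lk}/N$ for $x_i\in\X_l$, $x_j\in\X_k$, and write
\[
A/N=A_*+E,\qquad E=\mathbf R_h/N+E_0 .
\]
By monotonicity of $F$, the off-diagonal entries of $E_0$ lie between $0$ and those of $(\mathbf R_{-h}-\mathbf R_h)/N$. Its diagonal entries are $O(1/N)$. Lemma~\ref{lem:sample}(a) with $u=\mathbf 1$ shows that the symmetric matrix $E_0$ has absolute row sums $O(\tau)$. By Hoeffding's inequality, $\theta$ has average $1+O(\tau)$ on each cluster. With $D=\diag(A\mathbf 1)/N$, we conclude that w.h.p.
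\begin{equation}\label{eq:E}
\|E\|\lesssim\tau,\qquad\sum_jE_{ij}^2\lesssim\frac1N,\qquad D_{ii}=\theta(x_i)b_l+O(\tau)\quad(x_i\in\X_l).
\end{equation}

To control the effect of resampling a point, let $c_i$ be the number of $j$ for which $x_i$ is the $q$th or $(q+1)$th neighbor of $x_j$. We claim that w.h.p.
\begin{equation}\label{eq:coll}
\frac1N\sum_ic_i^2\lesssim(N\tau^2)^2 .
\end{equation}
As $\sum_ic_i=2N$, it suffices to show $\max_ic_i\lesssim(N\tau^2)^2$. Each $j$ counted by $c_i$ contributes $\gtrsim1$ to the $i$th row sum of $\mathbf R_{-h}-\mathbf R_h$. So $c_i\lesssim N\tau$, which is enough if $N\tau^3\ge1$.

Suppose that $N\tau^3<1$, so that $p/d\le CN^{-1/3}$. Let $x_i\in\X_l$ and condition on the other points. If $j$ is counted by $c_i$, then $|\ip{x_j}{x_i}|\in I_j$, where $I_j$ is the interval between the correlations of $x_j$ of ranks $q+1$ and $q-1$ among the other points. By \eqref{eq:typ}, the band of $x_j$ lies within $C\sqrt{\log K}$ standard deviations for the correlations with its own cluster. By \eqref{eq:rep} and (T3), these correlations have density $\gtrsim1$ there before the conditioning in Step 1. So w.h.p.\ every subinterval of the band of a suitable length $O(p/N)$ contains at least five of them. Thus $|I_j|\lesssim p/N$.

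Since $\min I_j\gtrsim1$, (T1) shows that w.h.p.\ only indices with $w_l(x_j)\gtrsim1/p$ are counted. Also by (T1), w.h.p.\ $|x_j^T\Sigma_lx_{j'}|\lesssim\sqrt{p/d}\lesssim N^{-1/6}$ for $j\ne j'$. For any $p$ such indices, the matrix $(x_j^T\Sigma_lx_{j'})$ therefore has smallest eigenvalue $\gtrsim1/p$. By (T3), the corresponding $p$ inner products with $x_i$ have joint density at most $(K^C\sqrt p)^p$. The expected number of counted $p$-sets of such indices is thus at most $(K^Cp^{3/2})^p/p!$. Markov's inequality gives $c_i\lesssim p^{3/2}\lesssim(N\tau^2)^2$ w.h.p., which proves \eqref{eq:coll}.

\paragraph*{Step 5: An entrywise bound.}
Let $\Gamma=D^{-1}E$. Let $f_l$ be the vector with entries $b_l\theta(x_i)/D_{ii}$ on $\X_l$ and zero elsewhere. By \eqref{eq:E}, $f_l$ is within $O(\tau)$ of the indicator vector $\mathbf 1_l$ in every entry. We show that, for some $\Lambda=O(1)$, w.h.p.
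\begin{equation}\label{eq:pow}
\|\Gamma^rf_l\|_\infty\le2(\Lambda\tau)^r\quad\text{for all }r\ge0 .
\end{equation}
For $r>p$ this follows from $\|\Gamma^rf_l\|_\infty\le2\sqrt N\|\Gamma\|^r$, provided that $\Lambda\tau\ge2\|\Gamma\|$. For $r\le p$, let $\mathrm{clip}$ project each entry onto $[-1,1]$, and define, for every sample,
\[
u_0=\mathrm{clip}(f_l/2),\qquad u_{r+1}=\mathrm{clip}\big(\Gamma u_r/(\Lambda\tau)\big).
\]
It suffices to show that w.h.p.\ the clipping never acts.

Fix $i$ and replace $x_i$ by an independent copy. Primes denote the resulting quantities. The new sample also satisfies \eqref{eq:E} w.h.p. Put $|u|_{(i)}^2=N^{-1}\sum_{j\ne i}u_j^2$. For $j\ne i$, the sets $\mathcal T_j\setminus\{i\}$ and $\mathcal T_j'\setminus\{i\}$ differ in at most one index, which is the $q$th or $(q+1)$th neighbor of $x_j$ in the original sample. Outside column $i$, row $j$ of $A-A'$ therefore has at most $2+c_j$ nonzero entries, each $O(1)$. Outside row and column $i$ we have $A_*=A_*'$. By \eqref{eq:rows}, \eqref{eq:E}, and \eqref{eq:coll}, for $u,u'\in[-1,1]^N$,
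\[
|(E-E')u'|_{(i)}+|(D-D')\mathbf 1|_{(i)}\lesssim\tau^2,\qquad|E(u-u')|_{(i)}\lesssim\tau|u-u'|_{(i)}+1/N .
\]
Also $\|E'u'\|_\infty\lesssim1$. Hence, with $\Lambda_1=O(1)$ not depending on $\Lambda$,
\[
|\Gamma u-\Gamma'u'|_{(i)}\le\Lambda_1\tau\big(|u-u'|_{(i)}+\tau\big).
\]
We have $|u_0-u_0'|_{(i)}\lesssim\tau^2$, and clipping is a contraction. So for $\Lambda\ge2\Lambda_1$, induction gives $|u_r-u_r'|_{(i)}\le\tau$ for all $r$. Now
\[
(Eu_r)_i=(E_0u_r)_i+\frac1N(\mathbf R_hu_r')_i+\frac1N\big(\mathbf R_h(u_r-u_r')\big)_i .
\]
The first term is $O(\tau)$ by Step 4. The second is $O(\tau)$ w.h.p.\ by Lemma~\ref{lem:sample}(a), because $u_r'$ does not depend on $x_i$. The third is $O(\tau)$ by Cauchy--Schwarz and \eqref{eq:rows}. None of these bounds depends on $\Lambda$. For a large enough $\Lambda=O(1)$ we get $|(\Gamma u_r)_i|\le\Lambda\tau$ for all $i$ and all $r\le p$. This proves \eqref{eq:pow}.

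\paragraph*{Step 6: Eigenvalues and eigenvectors.}
Let $D_*=\diag(\theta(x_i)b_l)$. By \eqref{eq:E}, $D^{-1/2}(A/N)D^{-1/2}$ is within $O(\tau)$ of $D_*^{-1/2}A_*D_*^{-1/2}$ in spectral norm. The latter matrix has rank at most $L$. Its nonzero eigenvalues are those of the $L\times L$ matrix with entries $B_{lk}\sqrt{\hat\pi_l\hat\pi_k/(b_lb_k)}$, where $\hat\pi_l=N^{-1}\sum_{x\in\X_l}\theta(x)=\pi_l+O(\tau)$. With $\pi$ in place of $\hat\pi$, this matrix is similar to $W$. By Weyl's inequality,
\[
\lambda_j=1-\mu_j+O(\tau)\quad(j\le L),\qquad\lambda_j=1+O(\tau)\quad(j>L).
\]
If $\mu_L\ge2/3$, then $\lambda_{L+1}-\lambda_L>1/2$ and all other gaps are smaller, so $\hat L=L$.

Let $v_1,\dots,v_L$ be the leading eigenvectors of $D^{-1}A/N$, with $v_j^TDv_{j'}=N1_{\{j=j'\}}$. The eigenvalue $\nu$ of $v_j$ is at least $\mu_L/2$, and
\[
(\nu I-\Gamma)v_j=D^{-1}A_*v_j=\nu\sum_ly_{lj}f_l
\]
for some numbers $y_{lj}$. Expanding $(\nu I-\Gamma)^{-1}$ in a Neumann series and using \eqref{eq:pow}, we get
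\[
\Big\|v_j-\sum_ly_{lj}\mathbf 1_l\Big\|_\infty\lesssim\frac\tau{\mu_L}\max_l|y_{lj}| .
\]
The normalization now gives $y_{lj}=O(1)$ and $\sum_l\delta_ly_{lj}y_{lj'}=1_{\{j=j'\}}+O(\tau/\mu_L)$, where $\delta_l=N^{-1}\sum_{x_i\in\X_l}D_{ii}\asymp1$. So the square matrix $(\sqrt{\delta_l}\,y_{lj})$ is nearly orthogonal. The vectors $y_l=(y_{lj})_j$ therefore have norms $\asymp1$ and are nearly orthogonal. Each point of $\X_l$ is embedded within $\epsilon=O(\tau/\mu_L)$ of $y_l$, and the $y_l$ are $\gtrsim1$ apart. The same holds after the rows are normalized.

The $k$-means solution has cost at most $10N\epsilon^2$, and each cluster has at least $N/K$ points. So each $y_l$ has a center within distance $(1+\sqrt{10K})\epsilon$. For large $C_0$ these $L$ centers are distinct, and every point is closest to the center of its own cluster. \qed

\section{Proofs of the corollaries}

Let $J(\alpha)=\sqrt{2/\pi}\,e^{-z_\alpha^2/2}$, so that $\psi(w,t)=\sqrt w\,J(Q(w,t))$. Since $J'(\alpha)=z_\alpha$, the function $J$ is increasing and concave, with $J(0)=0$. From \eqref{eq:B} and $G_{lk}\le G_{ll}$ we have $q/N\le Q(G_{ll},t_l)\le q/n_l$.

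\begin{proof}[Proof of Corollary~\ref{cor:two}]
Let $L=2$, $G_{11}=1\ge G_{22}$, and $\delta=1-G_{12}/\sqrt{G_{22}}\ge1-\kappa^2$. By \eqref{eq:B}, $Q(G_{12},t_l)\le q/N$. So $B_{ll}\ge2\sqrt{G_{ll}}\,J(q/N)$ and $B_{12}\le2\sqrt{G_{12}}\,J(q/N)$. Hence
\[
\mu_2=\det W=\frac{\pi_1\pi_2}{b_1b_2}\det B\gtrsim\delta .
\]
As $G_{12}\le G_{22}$, we have $\delta\ge1-\sqrt{G_{22}}$, so $\Delta=(1-\sqrt{G_{22}})^2+2\sqrt{G_{22}}\,\delta\le3\delta$.

In the symmetric case put $\delta=1-\kappa^2$. Then $\Delta=2\delta$ and $B_{12}\le\kappa B_{11}$, so $\mu_L=(B_{11}-B_{12})/(B_{11}+(L-1)B_{12})\gtrsim\delta$. In both cases, \eqref{eq:two} with a large enough exponent implies the hypothesis of Theorem~\ref{thm:exact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Put $\epsilon_l=e^{-t_l^2/2G_{ll}}$ and $\epsilon=e^{-z_{q/n_{\min}}^2/2}$. The properties of $J$ give $(n_{\min}/N)\epsilon\le\epsilon_l\le\epsilon$. For $k\ne l$ we have $G_{kl}\le\kappa^2(G_{kk}\land G_{ll})$, so $B_{lk}\le2\sqrt{2G_{ll}/\pi}\,\epsilon^{1/\kappa^2}$. On the other hand $B_{ll}=2\sqrt{2G_{ll}/\pi}\,\epsilon_l$. By \eqref{eq:gap},
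\[
\sum_{k\ne l}\frac{W_{lk}}{W_{ll}}\le\frac{N^2}{n_{\min}^2}\,\epsilon^{1/\kappa^2-1}\le\frac15 .
\]
So $W_{ll}\ge5/6$, and Gershgorin's theorem gives $\mu_L\ge2/3$. Since $\Delta\le2$, Theorem~\ref{thm:exact} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:conv}}

We return to unscaled data, put $s=\sigma^2/m$, and use Fano's method with random subspaces. Let $\mathsf P_0$ be the law of the data when the clusters have $N/2+1$ and $N/2-1$ points. For each index $h$ in the first cluster, let $\mathsf P_h$ be the law when that point is drawn from the second subspace instead. Let $\mathcal A_h$ be the event that the algorithm outputs the corresponding balanced partition. These events are disjoint, so some $h$ has $\mathsf P_0(\mathcal A_h)\le2/N$. Fix this $h$. We show that $\mathsf P_h(\mathcal A_h)\le1/2$, using
\begin{equation}\label{eq:fano}
\mathsf P(\mathcal A)\le\frac{\KL(\mathsf P\|\mathsf P')+\log2}{\log(1/\mathsf P'(\mathcal A))}.
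\end{equation}
For $c$ small and $N$ large, it is enough that $\KL(\mathsf P_h\|\mathsf P_0)\le C(1+c\log N)$. Revealing further variables can only increase the divergence. Revealing the subspaces and the coefficient vector $a_h$ of $x_h$ gives
\begin{equation}\label{eq:oracle}
\KL(\mathsf P_h\|\mathsf P_0)\le\E|(U_1-U_2)a_h|^2/(2s).
\end{equation}

\paragraph*{Case i:}
Let $U_{1,2}=U_0\cos\varphi\pm V\sin\varphi$, with $\cos2\varphi=a_0$. Here $U_0$ is a fixed orthonormal $d$-frame and $V$ is a uniformly random one orthogonal to it. The affinity is $a_0$. Put $\alpha^2=\sin^2\varphi/s\le(1-a_0^2)m/\sigma^2$. The right side of \eqref{eq:oracle} is $2\alpha^2$. This settles the cases $\alpha\le1$ and $1-a_0^2\le2c\sigma^2\log N/m$. So assume that $\alpha>1$ and $1-a_0^2\le2c\sigma^2\sqrt{d\log N/(mN)}$. Then $\alpha^2\le m$.

Reveal all coefficient vectors $a_j$ and the restriction of $V$ to $a_h^\perp$. Then $v=Va_h$ is uniform on the unit sphere of a known space of dimension $m'=m-2d+1\ge m/3$. The data reduce to the sufficient statistics
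\[
y=\pm\alpha v+g,\qquad y'=\beta v+g',\qquad\beta^2=\alpha^2\sum_{j\ne h}\ip{a_j}{a_h}^2,
\]
where $g,g'$ are standard Gaussian in $\R^{m'}$ and the sign is the label of $x_h$. Their density relative to the standard Gaussian is proportional to $M(|{\pm\alpha y}+\beta y'|^2)$, where
\[
M(r)=\E e^{\sqrt r\,v_1}=\sum_{j\ge0}\frac{(r/2)^j}{j!\,m'(m'+2)\cdots(m'+2j-2)} .
\]
Comparing coefficients gives $0\le M'/M\le1/(2m')$. So the log-likelihood ratio is at most $2\alpha\beta|\ip y{y'}|/m'$, and the conditional divergence is at most
\[
\frac{2\alpha\beta}{m'}\big(\alpha\beta+\alpha+\beta+\sqrt{m'}\big)\le C\Big(1+\frac{\alpha^2\beta^2}m\Big).
\]
Finally, $\E\alpha^2\beta^2/m\le\alpha^4N/(dm)\le4c^2\log N$.

\paragraph*{Case ii:}
Apply a uniformly random rotation to any fixed pair of subspaces of affinity $a_0$. If $s\ge1/100$, then \eqref{eq:oracle} is at most $200$, so assume $s<1/100$. The Gram matrix of the data is a sufficient statistic, and its law does not depend on the rotation. We may thus take the subspaces fixed and regard $\mathcal A_h$ as a randomized function of the Gram matrix.

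Write $x_h=(1+\gamma)y+r\omega$. Here $y$ is the signal, $\gamma\sim\GN(0,s)$, $r^2\sim s\chi^2_{m-1}$, and $\omega$ is uniform on the unit sphere of $y^\perp$. Reveal $\gamma$, $r$, and the matrix $X$ of the other points. Their joint law does not depend on the label $l$ of $x_h$, and only $X^Tx_h$ remains to be observed.

Let $b$ be the projection of $y$ onto the span of $X$, so that $\E|b|^2\le N/d$. Given $y$, (T3) shows that the projection of $\sqrt{m-1}\,\omega$ onto this span is within total variation $CN/m$ of $\GN(0,I-bb^T)$. This law is within $C|b|^2$ of $\GN(0,I)$. Applying (T3) also to $y$, we find that $X^Tx_h$ is within total variation $CN/d\le C/N$ of $\GN(0,\Xi_l)$, where
\[
\Xi_l=X^T\Big(\frac{(1+\gamma)^2}dU_lU_l^T+\frac{r^2}{m-1}I\Big)X .
\]
Scale so that $G_{11}=G_{22}=1$ and $G_{12}=1-\delta$, where $\delta\le c\sqrt{\log N/N}$ by hypothesis. The mean of $X^T\Sigma_lX$ is diagonal with entries $1$ or $1-\delta$. By (T1), (T2), and \eqref{eq:norms}, each entry has variance at most $C/d$. Since $d\ge CN^2$, with probability at least $0.9$ all of the following hold: $|\gamma|\le1/2$, $r^2\ge s(m-1)/2$, and both matrices $X^T\Sigma_lX$ are within $1/4$ of their means in Frobenius norm. On this event $\Xi_l\succeq I/8$ and $\|\Xi_1-\Xi_2\|_F\le C(1+\delta\sqrt N)$. The divergence between the two Gaussians is then at most
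\[
\tfrac12\tr\big[\Xi_1^{-1}(\Xi_1-\Xi_2)\Xi_2^{-1}(\Xi_1-\Xi_2)\big]\le C(1+c^2\log N).
\]
Condition on this event and apply \eqref{eq:fano} to the Gaussian approximations. Under the approximation of $\mathsf P_0$, the event $\mathcal A_h$ has probability at most $C/N$. Hence
\[
\mathsf P_h(\mathcal A_h)\le0.1+\frac CN+\frac{C(1+c^2\log N)}{\log(N/C)}\le\frac12 .\qquad\qed
\]

\end{document}
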